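\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\ii}{\mathrm i}
\newcommand{\D}{\mathcal D}
\newcommand{\cc}{\mathcal C}
\newcommand{\F}{\mathfrak F}
\newcommand{\B}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\G}{\hat{\mathcal G}}
\newcommand{\E}{\hat{\mathcal E}}
\newcommand{\NN}{\hat{\mathcal N}}
\newcommand{\At}{\tilde{\mathcal A}}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}}
\newcommand{\comp}{\subset\subset}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\pr}{\noindent{\bf Proof. }}
\newcommand{\ep}{\hspace*{\fill}$\Box$\medskip}
\newtheorem{thr}{\hspace*{-1.1mm}}[section]
\newcommand{\bt}{\begin{thr}{\bf Theorem }}
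\newcommand{\bp}{\begin{thr}{\bf Proposition }}
\newcommand{\bc}{\begin{thr}{\bf Corollary }}
\newcommand{\blem}{\begin{thr}{\bf Lemma }}
\newcommand{\bd}{\begin{thr}{\bf Definition }}
\newcommand{\bex}{\begin{thr}{\bf Example }\rm}
\newcommand{\et}{\end{thr}}

\begin{document}

\begin{center}
{\bf\Large Maximal faithful subalgebras in the global theory of generalized functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip3mm
{\small
{\sc Abstract.}
We construct quotients $\G_\F(M)$ of the intrinsic Colombeau algebra of a
manifold $M$ into which $\D'(M)$ still embeds canonically and compatibly with
all Lie derivatives. The embedding preserves products on a diffeomorphism
invariant algebra $\B_\F(M)$ which is strictly larger than $\cc^\infty(M)$ and
contains nowhere differentiable functions. We then prove a converse of
Schwartz's impossibility result. Let $A\supseteq\cc^\infty(M)$ be an algebra of
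real locally integrable functions which is closed under averaging over
diffeomorphisms. Its product can be preserved in an associative differential
algebra containing $\D'(M)$ if and only if $A$ contains none of the spaces
$\cc^k_c(M)$, $k<\infty$, and in this case some $\G_\F(M)$ preserves it. The
maximal algebras of this kind correspond bijectively to the maximal shift
invariant filters on $\N$.
}

\section{Introduction}

By a theorem of L.\ Schwartz \cite{Schw}, an embedding of the distributions into
an associative differential algebra cannot preserve the pointwise product of
$\cc^k$-functions for any finite $k$. Colombeau \cite{Col} showed that the
product of smooth functions can be preserved. The global form of his theorem is
due to Grosser, Kunzinger, Steinbauer and Vickers \cite{GKSV}, building on
\cite{fo}. They attach to a manifold $M$ a fine sheaf of differential algebras
$\G(M)$ and a canonical embedding $\D'(M)\to\G(M)$ which commutes with Lie
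derivatives and makes $\cc^\infty(M)$ a faithful subalgebra.

This theory has since been extended to tensor distributions \cite{GKSV2} and
recast in terms of smoothing operators \cite{DN,NV}. Other embeddings were found
in \cite{Nig,V1}. In all these embeddings of $\D'$ the algebra whose product is
shown to be preserved is $\cc^\infty$. Because of Schwartz's theorem this is
usually described as the maximal possible compatibility with the classical
product (see, e.g., \cite{GKSV}, Section 1, and \cite{Ku}, Section 2). The
product of piecewise smooth functions on $\R$ is preserved in the algebras of
Fuchssteiner and of Dias and Prata (see \cite{DP,DJP}), but these are
noncommutative and contain only distributions with finite singular support.

Schwartz's theorem, however, says nothing about algebras which contain
$\cc^\infty$ but no $\cc^k$. Two questions therefore remain. Can the faithful
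subalgebra in the theorem of \cite{GKSV} be enlarged while the other assertions
of that theorem are kept? If so, exactly how far?

In this paper we answer both. To every shift invariant filter $\F$ on $\N$ we
assign a quotient $\G_\F(M)$ of $\G(M)$ with the same embedding properties, and
we determine its largest faithful algebra of functions, $\B_\F(M)$ (Theorem
\ref{main}). The filter of cofinite sets gives back $\G(M)$ and
$\cc^\infty(M)$. For every other filter $\B_\F(M)$ contains nowhere
differentiable functions, and a Baire generic continuous function lies in some
$\B_\F(M)$. Theorem \ref{converse} shows that the construction is optimal: an
algebra of functions which is closed under averaging over diffeomorphisms either
contains some $\cc_c^k(M)$, so that Schwartz's theorem excludes it, or lies in
some $\B_\F(M)$. This yields all maximal faithful algebras of this kind
(Corollary \ref{maximal}). Closure under averaging is automatic for invariant
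separable Fr\'echet algebras (Proposition \ref{frechet}). Without it the
dichotomy is false (Example \ref{example}), and we do not classify algebras that
lack it.

Several ingredients have precedents. Negligibility along an ultrafilter is the
basis of the algebra of Oberguggenberger and Todorov \cite{OT}. The earlier
result closest to ours is Vernaeve's observation \cite{V2} that in that algebra a
non-smooth lacunary series can be $\mathcal G^\infty$-regular; products of
embedded functions are not considered there. The definition of $\B_\F(M)$ by rapid
approximation along a set of scales is a smooth analogue of Bernstein's
quasianalytic classes (see \cite{BNS}), and Corollary \ref{generic} parallels
theorems of Mazurkiewicz and Markushevich on those classes. The Taylor argument
in Theorem \ref{ideal} adapts that of Grosser (\cite{fo}, Th.\ 13.1). The last
step of Proposition \ref{key} is a division argument of the type used by
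Ehrenpreis \cite{Ehr}.

\section{Notation and terminology, the algebra $\G(M)$}\label{notation}

Throughout, $M$ is an oriented paracompact smooth manifold of dimension
$n\ge1$, and $\D'(M)=\Omega^n_c(M)'$. Functions and algebras are real; complex
numbers occur only in Fourier transforms,
$\widehat u(\xi)=\int u(x)e^{-\ii\xi\cdot x}dx$. We fix a Riemannian metric and
use it to define the norms of $L^s(K)$ and
$\|v\|_{k,K}=\max_{i\le k}\sup_K|\nabla^iv|$ for compact sets $K\comp M$. We put
\[
\LL(M):=\bigcap_{1\le s<\infty}L^s_{\mathrm{loc}}(M).
\]
An {\em algebra of functions} is a subspace of $\Lloc(M)$ which contains
$\cc^\infty(M)$ and is closed under pointwise products. It is necessarily
contained in $\LL(M)$. On $\R^n$ we write
$\vphi_\eps=\eps^{-n}\vphi(\cdot/\eps)$, and $\mathcal A_m(\R^n)$ is the set of
$\vphi\in\D(\R^n)$ with integral $1$ whose moments of orders $1,\dots,m$ vanish.

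We recall what is needed from \cite{GKSV}, using the numbering of the arXiv
version. Let $\hat{\mathcal A}_0(M)=\{\om\in\Omega^n_c(M):\int\om=1\}$ and
$\E(M)=\cc^\infty(\hat{\mathcal A}_0(M)\times M)$. A smooth map
$\Phi:(0,1]\times M\to\hat{\mathcal A}_0(M)$ is a {\em smoothing kernel},
$\Phi\in\At_0(M)$, if for each $K\comp M$ the following hold uniformly for
$p\in K$ as $\eps\to0$:
\begin{itemize}
\item[(K1)] $\supp\Phi(\eps,p)$ lies in a ball of radius $O(\eps)$ around $p$.
\item[(K2)] For all smooth vector fields $X_1,\dots,X_k,Y_1,\dots,Y_l$,
\[
\sup_{q\in M}\|L_{Y_1}\dots L_{Y_l}(L'_{X_1}+L_{X_1})\dots(L'_{X_k}+L_{X_k})
\Phi(\eps,p)(q)\|=O(\eps^{-n-l}).
\]
Here $L'$ differentiates in $p$ and $L$ is the Lie derivative in $q$.
\end{itemize}
For $m\in\N$, the kernel belongs to $\At_m(M)$ if in addition
\begin{itemize}
\item[(K3)] $\langle f,\Phi(\eps,p)\rangle-f(p)=O(\eps^{m+1})$ for each
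$f\in\cc^\infty(M)$.
\end{itemize}
An element $R\in\E(M)$ is {\em moderate}, $R\in\E_m(M)$, if for all $K$ and $k$
there is $N$ such that
$\sup_{p\in K}|L_{X_1}\dots L_{X_k}(R(\Phi(\eps,p),p))|=O(\eps^{-N})$ for all
$X_1,\dots,X_k$ and all $\Phi\in\At_0(M)$. By \cite{GKSV}, Cor.\ 4.5, the ideal
$\NN(M)$ of {\em negligible} elements consists of those moderate $R$ for which
\[
\forall K\ \forall l\ \exists m\ \forall\Phi\in\At_m(M):\quad
\sup_{p\in K}|R(\Phi(\eps,p),p)|=O(\eps^l).
\]
One sets $\G(M)=\E_m(M)/\NN(M)$ and
\[
(\hat L_XR)(\om,p)=-d_1R(\om,p)(L_X\om)+L_X(R(\om,\cdot))|_p .
\]
An orientation preserving diffeomorphism $\mu$ acts by
$(\hat\mu R)(\om,p)=R((\mu^{-1})^*\om,\mu(p))$. We use the following facts.
\begin{itemize}
\item[(G1)] $\E_m(M)$ is an algebra on which the $\hat L_X$ act as derivations,
and $\G$ is a fine sheaf of differential algebras (Ths.\ 4.1, 4.6, 4.8).
\item[(G2)] For $u\in\D'(M)$ the element $R_u(\om,p)=\langle u,\om\rangle$ is
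moderate. The map $u\mapsto[R_u]$ is a linear embedding into $\G(M)$ which
commutes with Lie derivatives and agrees on $\cc^\infty(M)$ with the algebra
homomorphism $\sigma(f)=[(\om,p)\mapsto f(p)]$ (Th.\ 5.1).
\item[(G3)] $\At_m(M)\ne\emptyset$. Given a compact subset $K$ of a chart and
$\vphi\in\mathcal A_m(\R^n)$, there is $\Phi\in\At_m(M)$ such that, in the chart,
$\langle u,\Phi(\eps,x)\rangle=(u*\vphi_\eps)(x)$ for all $u$, all $x\in K$ and
small $\eps$ (Lemmas 3.7 and 4.2 (B)).
\end{itemize}

\section{Scale filters and basic function spaces}\label{spaces}

The regularization parameter will be divided into the blocks
\[
I_j:=[\eps_{j+1},\eps_j],\qquad \eps_j:=2^{-2^j}\qquad(j\in\N).
\]
Since $\eps_{j+1}=\eps_j^2$, shifting the index raises the scale to a power.

\bd
A {\em scale filter} is a proper filter $\F$ on $\N$ which contains the cofinite
sets and satisfies $(F+s)\cap\N\in\F$ for all $F\in\F$, $s\in\Z$. A statement
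holds for {\em almost all} $j$ if the set of $j$ for which it holds belongs to
$\F$. The filter of cofinite sets is denoted by $\F_0$.
\et

All members of a scale filter are infinite. If $F\in\F$ and $s$ is fixed, then
$j,j+1,\dots,j+s\in F$ for almost all $j$.

\bd
For $u\in\LL(M)$, $K\comp M$ and $k,l\in\N$ let $Z(u,K,k,l)$ be the set of all
$j\in\N$ for which there is $v\in\cc^\infty(M)$ with
\begin{equation}\label{approx}
\|v\|_{k,K}\le\eps_j^{-1},\qquad\|u-v\|_{L^1(K)}\le\eps_j^{\,l}.
\end{equation}
For a scale filter $\F$ we set
\[
\B_\F(M):=\{u\in\LL(M):Z(u,K,k,l)\in\F\text{ for all }K,k,l\}.
\]
\et

Shift invariance allows us to absorb constants and fixed powers in
(\ref{approx}).

\blem\label{robust}
\begin{itemize}
\item[(i)] Let $u\in\LL(M)$. Suppose that for all $K,k$ there is $a>0$ with the
following property: for each $l$ there is $C$ such that for almost all $j$ some
$v\in\cc^\infty(M)$ satisfies $\|v\|_{k,K}\le C\eps_j^{-a}$ and
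$\|u-v\|_{L^1(K)}\le C\eps_j^{\,l}$. Then $u\in\B_\F(M)$.
\item[(ii)] Let $S\subseteq\LL(M)$. If $\bigcap_{u\in S'}Z(u,K,k,l)$ is infinite
for all finite $S'\subseteq S$ and all $K,k,l$, then $S\subseteq\B_\F(M)$ for
some scale filter $\F$.
\end{itemize}
\et
\pr
(i) Choose $s$ with $2^s\ge a+1$ and apply the hypothesis with $2^sl+1$ in place
of $l$. For almost all $j$ the resulting $v$ shows that $j+s\in Z(u,K,k,l)$.
Hence this set belongs to $\F$.

(ii) The sets $Z(u,K,k,l)$ decrease as $K,k,l$ increase, and
$j\in Z(u,K,k,2l)$ implies $j+1\in Z(u,K,k,l)$. Thus, if
$j\in Z(u,K,k,4^sl)$, then $j+s\in Z(u,K,k,l)+t$ for all $|t|\le s$. It follows
that any finitely many translates of sets $Z(u,K,k,l)$ with $u\in S$ have
infinite intersection. Together with the cofinite sets these translates generate
the required filter.
\ep

Next we introduce the invariance property used in the classification. Let
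$\Diff_K(M)$ be the group of diffeomorphisms which are the identity outside
$K\comp M$, with the $\cc^\infty$-topology.

\bd\label{stable}
A subspace $A\subseteq\Lloc(M)$ is {\em stable} if
\[
\int_T u\circ\mu_t\,d\nu(t)\in A
\]
whenever $u\in A$, $K\comp M$, $t\mapsto\mu_t$ is a continuous map from a compact
metric space $T$ into $\Diff_K(M)$, and $\nu$ is a finite signed Borel measure on
$T$. The integral is taken in $\Lloc(M)$.
\et

Point masses show that stable spaces are invariant under compactly supported
diffeomorphisms. The spaces $\cc^k(M)$, $L^\infty_{\mathrm{loc}}(M)$ and $\LL(M)$
are stable, as are the local H\"older spaces. So are intersections and directed
unions of stable spaces.

\bp\label{algebra}
$\B_\F(M)$ is a stable algebra of functions. It does not depend on the metric, it
is preserved by pullback under diffeomorphisms, and $U\mapsto\B_\F(U)$ is a sheaf.
\et
\pr
For smooth $u$ take $v=u$. Let $u,u'\in\B_\F(M)$, and let $v,v'$ satisfy
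(\ref{approx}) for $u,u'$ and the same $j$. By H\"older's inequality on $K$,
\[
\|u-v\|_{L^2}\le\|u-v\|_{L^1}^{1/3}\|u-v\|_{L^4}^{2/3}\le C\eps_j^{(l-2)/3}.
\]
Writing $uu'-vv'=(u-v)u'+v(u'-v')$ we obtain
\begin{equation}\label{product}
\|uu'-vv'\|_{L^1(K)}\le C\eps_j^{(l-2)/3},\qquad\|vv'\|_{k,K}\le C\eps_j^{-2},
\end{equation}
with $C$ independent of $j$. So $uu'\in\B_\F(M)$ by \ref{robust} (i).

The remaining operations are linear combinations, change of metric, pullback,
averaging as in \ref{stable}, and gluing by a partition of unity. Each is bounded
in the local $\cc^k$- and $L^s$-norms. Applying it to the approximating functions
and using \ref{robust} (i) gives the other assertions.
\ep

The next result shows that these algebras are large and that there are many of
them.

\bp\label{many}
\begin{itemize}
\item[(i)] $\B_{\F_0}(M)=\cc^\infty(M)$.
\item[(ii)] For $F\subseteq\N$ and $r\in\N_0$ there is $u_F\in\cc^r_c(M)$ such
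that, for every scale filter $\F$,
\[
u_F\in\B_\F(M)\iff F\in\F .
\]
If $\N\setminus F$ is infinite, then on some coordinate ball an $r$-th derivative
of $u_F$ is nowhere differentiable.
\item[(iii)] Every scale filter is contained in a maximal one. There are
$2^{\mathfrak c}$ maximal scale filters, where $\mathfrak c=2^{\aleph_0}$.
\end{itemize}
\et
\pr
We work in a chart. If $\chi\in\D(\R^n)$ and $j\in Z(u,\supp\chi,k,l)$, then
\begin{equation}\label{fourier}
|\widehat{\chi u}(\xi)|\le C(\eps_j^{\,l}+\eps_j^{-1}|\xi|^{-k}).
\end{equation}

(i) For $u\in\B_{\F_0}(M)$ and large $|\xi|$ we may use the $j$ with
$\eps_j^{-1}\le|\xi|<\eps_j^{-2}$. This bounds (\ref{fourier}) by
$C(|\xi|^{-l/2}+|\xi|^{1-k})$. As $k,l$ are arbitrary, $\chi u$ is smooth.

(ii) Let $a=r+\frac12$, let $0\le\chi\in\D(\R^n)$ equal $1$ on a ball, and put
\[
W(x_1)=\sum_{i\notin F}\eps_i^{\,a}\cos(x_1/\eps_i),\qquad u_F(x)=\chi(x)W(x_1).
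\]
Then $u_F\in\cc^r_c$. Suppose $j,\dots,j+s\in F$. The terms with $i<j$ form a
smooth function of $\cc^k$-norm $O(\eps_j^{-k})$, and the other terms add up to
$O(\eps_j^{2^sa})$ uniformly. So $F\in\F$ implies $u_F\in\B_\F(M)$ by
\ref{robust} (i).

Conversely, let $j\notin F$ and $\xi=(\eps_j^{-1},0,\dots,0)$. All other
frequencies of $W$ are at distance at least $\eps_j^{-1}/2$ from $\eps_j^{-1}$.
Hence $\widehat{u_F}(\xi)=\frac12\eps_j^{\,a}\widehat\chi(0)+O(\eps_j^N)$ for
every $N$. Apply (\ref{fourier}) with $k=l=r+2$ and a cut-off which equals $1$ on
$\supp\chi$ and has support $K$. We find that $Z(u_F,K,k,l)\setminus F$ is
finite. Thus $u_F\in\B_\F(M)$ implies $F\in\F$.

For the last claim take a Schwartz function $\rho$ with
$\supp\widehat\rho\subseteq(\frac12,2)$ and $\widehat\rho(1)=1$. For $j\notin F$
the integral $\int W^{(r)}(x_1+\eps_jt)\rho(t)\,dt$ has modulus
$\frac12\eps_j^{1/2}$. If the bounded function $W^{(r)}$ were differentiable at
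$x_1$, the integral would be $O(\eps_j)$, because $\int\rho=0$.

(iii) The first claim is Zorn's lemma. For a free ultrafilter $\mathfrak U$ on
$\N$ the sets
\begin{equation}\label{blocks}
\bigcup_{i\in E}\{j:i^2+s\le j<(i+1)^2-s\}\qquad(E\in\mathfrak U,\ s\in\N_0)
\end{equation}
generate a scale filter. Different ultrafilters contain disjoint sets $E$, so the
corresponding scale filters have no common extension. There are
$2^{\mathfrak c}$ free ultrafilters, and no more than $2^{\mathfrak c}$ filters,
on $\N$.
\ep

In particular, $\B_\F(M)\subseteq\B_{\F'}(M)$ if and only if $\F\subseteq\F'$.
Letting $E$ range over the cofinite sets in (\ref{blocks}) gives an explicit
scale filter different from $\F_0$.

\section{Construction of the algebra, localization}

We begin with three properties of smoothing kernels.

\blem\label{kernels}
Let $\Phi\in\At_m(M)$.
\begin{itemize}
\item[(A)] If $m\ge1$ and $K\comp M$, there are $K'\comp M$ containing $K$,
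$k\in\N$ and $C$ such that for $p\in K$, small $\eps$, and all $w\in\Lloc(M)$,
$v\in\cc^\infty(M)$,
\[
|\langle w,\Phi(\eps,p)\rangle-v(p)|\le
C\big(\eps^{-n}\|w-v\|_{L^1(K')}+\eps^{m+1}\|v\|_{k,K'}\big).
\]
\item[(B)] Let $\mu_t$ be the flow of a compactly supported vector field and let
$\tau:(0,1]\to[0,1]$ be smooth. Then
$\Phi^\tau(\eps,p):=\mu_{-\tau(\eps)}^*\Phi(\eps,\mu_{-\tau(\eps)}(p))$ belongs to
$\At_m(M)$. Transport by a fixed orientation preserving diffeomorphism also
preserves the classes $\At_m$.
\item[(C)] Let $U\subseteq M$ be open and $K\comp U$. For $p\in K$ and small
$\eps$, every element of $\At_m(M)$ agrees with an element of $\At_m(U)$, and
conversely.
\end{itemize}
\et
\pr
(A) For $p\in K$ and $\eps$ below a fixed bound, consider the functionals
$v\mapsto\eps^{-m-1}(\langle v,\Phi(\eps,p)\rangle-v(p))$. By (K3) they are
pointwise bounded on the Fr\'echet space $\cc^\infty(M)$. By the uniform
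boundedness principle they are dominated by some $C\|v\|_{k,K'}$. Enlarge $K'$ to
a neighborhood of $K$, and estimate $\langle w-v,\Phi(\eps,p)\rangle$ by (K1) and
the case $k=l=0$ of (K2).

(B) The maps $\mu_t$, $|t|\le1$, are uniformly Lipschitz, which gives (K1).
Conditions (K2) and (K3) for $\Phi^\tau$ reduce to the same conditions for $\Phi$
on a larger compact set, with $X_i,Y_i,f$ replaced by their pullbacks under
$\mu_{\tau(\eps)}$. These pullbacks range over bounded sets of vector fields and
functions. The estimates for $\Phi$ are uniform on such sets, by the uniform
boundedness principle for multilinear maps on Fr\'echet spaces. No derivative
with respect to $\eps$ occurs. The case of a fixed diffeomorphism is immediate.

(C) Let $\Phi$ be the given kernel and let $\Phi_1$ be any kernel of class $m$ on
the other manifold. Take $\chi\in\D(U)$ equal to $1$ near $K$. Take a smooth
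cut-off $\beta(\eps)$ which equals $1$ near $0$ and vanishes unless $\eps$ is so
small that the supports of $\Phi(\eps,p)$, $p\in\supp\chi$, lie in a fixed compact
subset of $U$. Then $\chi(p)\beta(\eps)\Phi+(1-\chi(p)\beta(\eps))\Phi_1$
satisfies (K1)--(K3).
\ep

For $R\in\E(M)$ we abbreviate
\[
|R|_{\Phi,K,j}:=\sup\{|R(\Phi(\eps,p),p)|:\eps\in I_j,\ p\in K\}.
\]
If $R$ is moderate, then for each $K$ there is $N$, independent of $\Phi$, with
$|R|_{\Phi,K,j}\le\eps_j^{-N}$ for all large $j$.

\bd
$\NN_\F(M)$ is the set of all $R\in\E_m(M)$ such that
\[
\forall K\comp M\ \ \forall l\in\N\ \ \exists m\in\N\ \ \forall\Phi\in\At_m(M):
\quad\{j:|R|_{\Phi,K,j}\le\eps_j^{\,l}\}\in\F .
\]
\et

\bt\label{ideal}
\begin{itemize}
\item[(i)] $\NN_\F(M)$ is an ideal of $\E_m(M)$ containing
$\NN_{\F_0}(M)=\NN(M)$. It is preserved by orientation preserving diffeomorphisms.
\item[(ii)] A moderate $R$ belongs to $\NN_\F(M)$ if and only if
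$R|_U\in\NN_\F(U)$ for all members $U$ of a given open cover.
\item[(iii)] $\hat L_X\NN_\F(M)\subseteq\NN_\F(M)$ for every smooth vector field
$X$.
\end{itemize}
\et
\pr
(i) The classes $\At_m(M)$ decrease with $m$, and
$\eps_j^2\le\eps\le\eps_j$ on $I_j$. So the first sentence follows from the
definitions, and the second from \ref{kernels} (B).

(ii) Write a compact set as a finite union of compact subsets of members of the
cover, and use \ref{kernels} (C).

(iii) Let $R\in\NN_\F(M)$ and fix $K$ and $l$. By (K1), the quantity
$|\hat L_XR|_{\Phi,K,j}$ depends for large $j$ only on $X$ near $K$. We may thus
assume that $X$ has compact support. Let $\mu_t$ be its flow and
$K'=\bigcup_{0\le t\le1}\mu_t(K)$. For $S\in\E(M)$ the chain rule gives
\begin{equation}\label{flow}
\frac d{dt}S(\mu_{-t}^*\om,\mu_t(p))=(\hat L_XS)(\mu_{-t}^*\om,\mu_t(p)).
\end{equation}
By (G1), $\hat L_XR$ and $\hat L_X^2R$ are moderate. Choose $N$ such that
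$|\hat L_X^2R|_{\Psi,K',j}\le\eps_j^{-N}$ for every smoothing kernel $\Psi$ and
large $j$. Choose $m$ as in the definition of $\NN_\F(M)$ for $R$, $K'$ and the
exponent $N+2l+2$. Fix $\Phi\in\At_m(M)$ and put
\[
[S]_j:=\sup\{|S(\mu_{-t}^*\Phi(\eps,p),\mu_t(p))|:
\eps\in I_j,\ p\in K,\ 0\le t\le1\}.
\]
By continuity, at least half of this supremum is attained at some triple
$(\eps_j^*,p_j,t_j)$ with $\eps_j^*$ interior to $I_j$. Take a smooth
$\tau:(0,1]\to[0,1]$ with $\tau(\eps_j^*)=t_j$ for all $j$. Then
$[S]_j\le2|S|_{\Phi^\tau,K',j}$, and $\Phi^\tau\in\At_m(M)$ by \ref{kernels} (B).
Applying this to $S=R$ and to $S=\hat L_X^2R$ we get, for almost all $j$,
\[
[R]_j\le2\eps_j^{N+2l+2},\qquad[\hat L_X^2R]_j\le2\eps_j^{-N}.
\]
Now (\ref{flow}) and Taylor's formula on $[0,h]$, with $h=\eps_j^{N+l+1}$, yield
\[
|\hat L_XR|_{\Phi,K,j}\le\frac2h[R]_j+\frac h2[\hat L_X^2R]_j
\le5\eps_j^{\,l+1}\le\eps_j^{\,l}
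\]
for almost all $j$.
\ep

\bd
$\G_\F(M):=\E_m(M)/\NN_\F(M)$.
\et

This is an associative, commutative, unital quotient of $\G(M)=\G_{\F_0}(M)$. The
derivations $\hat L_X$ and the action of diffeomorphisms pass to it.

\bt\label{sheaf}
$U\mapsto\G_\F(U)$ is a fine sheaf of differential algebras on $M$.
\et
\pr
By \ref{ideal}, $\mathcal J(U)=\NN_\F(U)/\NN(U)$ defines a subsheaf of
differential ideals of $\G$. It is a sheaf of $\cc^\infty$-modules via $\sigma$,
so $H^1(U,\mathcal J)=0$ for every open $U$. The sections of $\G/\mathcal J$ over
$U$ are therefore $\G(U)/\mathcal J(U)=\G_\F(U)$. The quotient is again a sheaf
of $\cc^\infty$-modules, hence fine.
\ep

\section{Embedding of distributions and of non-smooth functions}

Let $\iota(u)$ be the class of $R_u$ in $\G_\F(M)$. By (G2), $\iota$ is linear,
commutes with Lie derivatives and agrees with $\sigma$ on $\cc^\infty(M)$. Since
$\hat\mu R_u=R_{\mu^*u}$, it also commutes with orientation preserving
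diffeomorphisms.

The map $\iota$ is still injective. Indeed, let $R_u\in\NN_\F(M)$ and let $K$ be
a closed coordinate ball. By (G3) there is $\vphi\in\D(\R^n)$ of integral $1$
with $\sup_K|u*\vphi_{\eps_j}|\le\eps_j$ for infinitely many $j$. As
$u*\vphi_\eps\to u$ in $\D'$, $u$ vanishes in the interior of $K$.

We now determine the functions on which $\iota$ is multiplicative.

\bp\label{faithful}
If $u,u'\in\B_\F(M)$, then $\iota(u)\iota(u')=\iota(uu')$.
\et
\pr
Given $K$ and $l$, put $m=l+2$ and let $\Phi\in\At_m(M)$. Take $K'$ and $k$ from
\ref{kernels} (A), and put $l'=3(2n+m)+2$. For almost all $j$ there are $v,v'$
satisfying (\ref{approx}) for $u,u'$ with the parameters $K',k,l'$. Let $p\in K$
and $\eps\in I_j$, so that $\eps^{-n}\le\eps_j^{-2n}$. By \ref{kernels} (A) and
(\ref{product}),
\begin{align*}
\langle u,\Phi(\eps,p)\rangle&=v(p)+O(\eps_j^m),\\
\langle u',\Phi(\eps,p)\rangle&=v'(p)+O(\eps_j^m),\\
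\langle uu',\Phi(\eps,p)\rangle&=v(p)v'(p)+O(\eps_j^{m-1}).
\end{align*}
Since $|v(p)|,|v'(p)|\le\eps_j^{-1}$, it follows that
$|R_uR_{u'}-R_{uu'}|_{\Phi,K,j}\le C\eps_j^{\,l+1}\le\eps_j^{\,l}$ for almost all
$j$.
\ep

\bp\label{largest}
If $u\in\LL(M)$ and $\iota(u)^2=\iota(u^2)$, then $u\in\B_\F(M)$.
\et
\pr
By \ref{algebra} we may work in a chart. Fix $K,k,l$ and a cut-off
$0\le\chi\in\D(\R^n)$ equal to $1$ on $K$. Put $K'=\supp\chi$, $l'=2l+1$ and
\[
V_\vphi(\eps):=u^2*\vphi_\eps-(u*\vphi_\eps)^2 .
\]
By hypothesis and (G3) there is $m$ such that, for each
$\vphi\in\mathcal A_m(\R^n)$ and almost all $j$,
\begin{equation}\label{variance}
|V_\vphi(\eps)|\le\eps_j^{\,l'}\quad\text{on }K'\text{ for }\eps\in I_j .
\end{equation}
Fix such a $\vphi$ and write $w_\eps=u*\vphi_\eps$. The functions
$\psi=\vphi_{1/2}$ and $\frac12(\vphi+\psi)$ also belong to
$\mathcal A_m(\R^n)$, and
\[
(w_\eps-w_{\eps/2})^2=4V_{(\vphi+\psi)/2}(\eps)-2V_\vphi(\eps)-2V_\psi(\eps).
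\]
So there is $F\in\F$ such that for $j\in F$ both (\ref{variance}) and
$|w_\eps-w_{\eps/2}|\le3\eps_j^{l'/2}$ hold on $K'$ for $\eps\in I_j$.

Choose $s$ with $2^s\ge l'+n+1$. For almost all $j$ we have $j,\dots,j+s\in F$.
For such $j$ put $v=w_{\eps_j}$ and $\delta=\eps_{j+s}$. Fewer than $2^{j+s}$
halvings lead from $\eps_j$ to $\delta$, whence
\[
|w_\delta-v|\le3\cdot2^{j+s}\eps_j^{l'/2}\quad\text{on }K'.
\]
Moreover, $\|v\|_{i,K'}\le C_i\eps_j^{-n-i}$ for every $i$.

For fixed $f\in\Lloc$ and test functions $g$ supported in $K'$ one has
$|\int g\,(f*\vphi_\delta-f)|\le C\delta\|g\|_{1,K'}$. We apply this to
$(f,g)=(u^2,\chi)$ and to $(f,g)=(u,\chi v)$, and obtain
\begin{align*}
\int\chi(u-v)^2&=\int\chi\,(u^2*\vphi_\delta-2vw_\delta+v^2)
+O(\delta\eps_j^{-n-1})\\
&=\int\chi\,\big(V_\vphi(\delta)+(w_\delta-v)^2\big)+O(\eps_j^{\,l'})
=O(4^j\eps_j^{\,l'})=O(\eps_j^{2l}).
\end{align*}
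Thus $\|u-v\|_{L^1(K)}\le C\eps_j^{\,l}$ and $\|v\|_{k,K}\le C\eps_j^{-n-k}$. The
exponent $n+k$ does not depend on $l$, so \ref{robust} (i) applies.
\ep

Together with \ref{algebra}, \ref{many} and \ref{sheaf} this proves our first
main result. Its case $\F=\F_0$ contains Theorem 5.1 of \cite{GKSV}.

\bt\label{main}
For every scale filter $\F$, the quotient $\G_\F$ of $\G$ is a fine sheaf of
associative, commutative differential algebras. The canonical map
$\iota:\D'(M)\to\G_\F(M)$ is a linear embedding which commutes with all Lie
derivatives and orientation preserving diffeomorphisms and agrees with $\sigma$
on $\cc^\infty(M)$. It makes the stable algebra $\B_\F(M)$ a faithful
subalgebra, and $\B_\F(M)$ contains every algebra of functions on which $\iota$ is
multiplicative. If $\F\ne\F_0$, then $\B_\F(M)$ contains non-smooth functions of
class $\cc^r$ for each $r\in\N_0$, as well as continuous functions which are
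nowhere differentiable on an open set.
\et

\section{The converse of the impossibility result}

In this section $M$ is connected. We show that no other construction can preserve
the product on a stable algebra not covered by \ref{main}.

\bd
An algebra of functions $A$ is {\em admissible} if there are an associative
algebra $\mathcal H$, a linear injection $\iota:\D'(M)\to\mathcal H$ and, for each
smooth vector field $X$, a derivation $D_X$ of $\mathcal H$, such that
$D_X\circ\iota=\iota\circ L_X$ and $\iota(uv)=\iota(u)\iota(v)$ for $u,v\in A$.
\et

Neither commutativity nor any sheaf property is required of $\mathcal H$.

We fix a chart with range $\R^n$. Compactly supported functions and
diffeomorphisms of $\R^n$ are regarded as objects on $M$. Put $Q=(-\pi,\pi)^n$.
Compactly supported diffeomorphisms act transitively on $M$. Hence, by a
partition of unity, every compactly supported function $u$ on $M$ is a finite sum
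\begin{equation}\label{pieces}
u=\sum_b w_b\circ\mu_b,\qquad w_b=(\chi_bu)\circ\mu_b^{-1},\qquad
\supp w_b\comp Q,
\end{equation}
with $\chi_b\in\D(M)$ and compactly supported diffeomorphisms $\mu_b$.

The following lemma is Schwartz's argument \cite{Schw} in the present setting.

\blem\label{schwartz}
Let $\chi_1\in\D(\R^n)$ equal $1$ near $0$ and let $k\in\N_0$. No admissible
algebra contains both of the $\cc^k_c$-functions $\chi_1\cdot(x_1)_+^{k+1}$ and
$\chi_1\cdot x_1^{k+1}\log|x_1|$.
\et
\pr
Suppose $A$ does. Let $\mathcal M$ be the space of all $u\in\D'(M)$ with
\[
\iota(f)\iota(u)=\iota(u)\iota(f)=\iota(fu)\qquad(f\in\cc^\infty(M)).
\]
It contains $A$. It is closed under multiplication by smooth functions, by
associativity, and under each $L_X$, by the Leibniz rule. Choose
$\chi_0\in\D(\R^n)$ with $\chi_0(0)\ne0$ and $\chi_1=1$ near $\supp\chi_0$.
Apply $\chi_0L_X^{k+2}$, where $X=\chi_1\partial_1$, to the two functions. This
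shows that $\Delta=\chi_0\delta(x_1)$ and $P=\chi_0\,\mathrm{vp}(1/x_1)$ lie in
$\mathcal M$. With $f=\chi_1x_1$ we have $fP=\chi_0$ and $f\Delta=0$. Therefore
\[
\iota(\chi_0\Delta)=(\iota(P)\iota(f))\iota(\Delta)
=\iota(P)(\iota(f)\iota(\Delta))=0,
\]
although $\chi_0\Delta\ne0$.
\ep

For the converse we study real, compactly supported $u_1,\dots,u_r\in L^2(\R^n)$
which cannot be rapidly approximated at any common scale, in the sense that for
some $L$
\begin{equation}\label{tail}
\sum_{q=1}^r\int_{|\xi|>\la}|\widehat{u_q}(\xi)|^2\,d\xi\ge\la^{-L}
\qquad\text{for all large }\la .
\end{equation}
The mass in (\ref{tail}) may sit at frequencies far above $\la$, and it may be
spread very thinly. The next lemma brings a fixed power of it down to a
prescribed frequency, by multiplying two deformed copies of one of the functions.

We fix a real $\chi\in\D(\R^n)$ supported in the unit ball, with
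$\widehat\chi\ge0$ everywhere and $\widehat\chi\ge1$ on the unit ball. A suitable
multiple of $\rho*\rho$ will do, for a nonzero even test function $\rho\ge0$
supported in the ball of radius $\frac12$.

\blem\label{beat}
Assume (\ref{tail}). There are $N\in\N$, a closed ball $B\subseteq\R^n$, and a
compact set $H\subseteq\D(\R^n,\R^n)$ of maps with $\|Dh\|_\infty\le\frac12$, with
the following property. For every sufficiently large $\eta\in\Z^n$ there are
$q\le r$, $a\in B$ and $h\in H$ such that
\begin{equation}\label{coefficient}
\Big|\int\chi(x)\,u_q(x+a)\,u_q(x+h(x)+a)\,e^{-\ii\eta\cdot x}\,dx\Big|
\ge|\eta|^{-N}.
\end{equation}
\et
\pr
Let $\kappa\in\D(\R^n)$ equal $1$ on the unit ball. Let $\theta$ be a smooth real
$2\pi$-periodic function with $\theta(y)=1$ for $|y|\le\frac12$ and
$\theta(y)=0$ for $1\le|y|\le\pi$. Consider the maps $h=\kappa g\,\mathbf e$,
where $\mathbf e$ is a coordinate unit vector and
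\[
g(x)=\zeta\cdot x,\quad|\zeta|\le\tau_0,\qquad\text{or}\qquad
g(x)=t\,\theta(\eta\cdot x),\quad0\le t\le2e^{-|\eta|}.
\]
For a small fixed $\tau_0\in(0,1)$ and all large $|\eta|$ they satisfy
$\|Dh\|_\infty\le\frac12$. They form a bounded set in $\D(\R^n,\R^n)$, and we let
$H$ be its closure, which is compact.

Put $\la=|\eta|$ and apply (\ref{tail}) at the radius $\sqrt n\,\la/\tau_0$. We
find $u=u_q$ and $\mathbf e$ for which the image $\nu$ of the measure
$(2\pi)^{-n}|\widehat u(\xi)|^2d\xi$ under $\xi\mapsto\xi\cdot\mathbf e$ satisfies
\[
\nu([\la/\tau_0,\infty))\ge2c\la^{-L},
\]
with $c>0$ independent of $\eta$. Here we used that $\nu$ is symmetric, since $u$
is real. By Plancherel's theorem,
\[
\Gamma(t):=\int u(z)u(z+t\mathbf e)\,dz=\int e^{\ii ty}\,d\nu(y)
=\int\cos(ty)\,d\nu(y).
\]
Let $B$ contain all points within distance $1$ of the supports of
$u_1,\dots,u_r$. For $h=\kappa g\,\mathbf e$, integrating the integral in
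(\ref{coefficient}) over $a\in B$ gives
\[
J(g):=\int\chi(x)\,\Gamma(g(x))\,e^{-\ii\eta\cdot x}\,dx .
\]
It therefore suffices to find $g$ as above with $|J(g)|\ge c'\la^{-L-2}$, where
$c'>0$ is independent of $\eta$. One of the following two cases occurs.

{\em Case 1: $\nu([\la/\tau_0,e^\la])\ge c\la^{-L}$.} This interval is covered by
at most $3\la^2$ intervals $[b,b(1+1/\la)]$ with $b\ge\la/\tau_0$. One of them
has measure at least $c\la^{-L-2}/3$. For this $b$ take $g(x)=\eta\cdot x/b$. By
the choice of $\chi$,
\[
J(g)=\int\widehat\chi\big((1-y/b)\eta\big)\,d\nu(y)
\ge\nu([b,b(1+1/\la)])\ge\tfrac c3\la^{-L-2}.
\]

{\em Case 2: $\nu([e^\la,\infty))\ge c\la^{-L}$.} For $y\ge e^\la$ the mean of
$1-\cos(ty)$ over $t\in[0,2e^{-\la}]$ is at least $\frac12$. So some $t$ in this
interval satisfies $\Gamma(0)-\Gamma(t)\ge\frac c2\la^{-L}$. Take
$g(x)=t\theta(\eta\cdot x)$. The periodic function
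\[
G(y):=\Gamma(0)-\Gamma(t\theta(y))
\]
is continuous and nonnegative. It vanishes for $1\le|y|\le\pi$ and equals
$\Gamma(0)-\Gamma(t)$ for $|y|\le\frac12$. Since $\cos y\ge\frac12$ on $[-1,1]$,
its Fourier coefficients $G_d$ satisfy
\[
\operatorname{Re}G_1\ge\frac{\Gamma(0)-\Gamma(t)}{4\pi}\ge\frac c{8\pi}\la^{-L},
\qquad|G_d|\le2\|u\|_{L^2}^2 .
\]
As $\widehat\chi$ is rapidly decreasing,
\[
J(g)=\Gamma(0)\widehat\chi(\eta)-\sum_{d\in\Z}G_d\,\widehat\chi((1-d)\eta)
=-G_1\widehat\chi(0)+O(\la^{-L-1}).
\]
This gives the required bound for large $\la$.
\ep

\bp\label{key}
Let $A$ be a stable algebra of functions. If $A$ contains functions
$u_1,\dots,u_r$ with compact support in $\R^n$ which satisfy (\ref{tail}), then
$\cc^k_c(M)\subseteq A$ for some $k$.
\et
\pr
Let $w\in A$ have compact support in $\R^n$ and let $a$ range over a closed ball.
Then $w(\cdot+a)=w\circ T_a$, where $T_a$ is the time-one flow of the constant
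vector field $a$, cut off outside a sufficiently large fixed ball. The map
$a\mapsto T_a$ is continuous. In particular, by stability, $A$ contains the
convolution of $w$ with any compactly supported finite measure. Likewise,
$h\mapsto\mathrm{id}+h$ maps $H$ continuously into some $\Diff_K(M)$.

For each large $\eta\in\Z^n$ take $q,a,h$ from \ref{beat} and put
\[
U_\eta=u_q\circ T_a,\qquad V_\eta=u_q\circ T_a\circ(\mathrm{id}+h).
\]
These functions are bounded in $L^2$ and supported in a fixed compact set. For any
coefficients $s_\eta,s'_\eta\in[0,1]$ the sums
\[
U=\sum_\eta s_\eta|\eta|^{-n-1}U_\eta,\qquad
V=\sum_\eta s'_\eta|\eta|^{-n-1}V_\eta
\]
converge in $L^2$. They belong to $A$ by stability, applied for each $q$ to a
discrete measure on $B\times H$. Hence $w:=\chi UV\in A$.

We choose all coefficients independently and uniformly in $[0,1]$. Fix $\eta$ and
condition on all coefficients except $s_\eta,s'_\eta$. Then
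\[
\widehat w(\eta)=\alpha\big((s_\eta-z_1)(s'_\eta-z_2)-z_3\big)
\]
with complex constants $z_1,z_2,z_3$, where $|\alpha|\ge|\eta|^{-N-2n-2}$ by
(\ref{coefficient}). If $|\widehat w(\eta)|<|\alpha|\delta^2$, then
\[
|s'_\eta-z_2|<\delta\qquad\text{or}\qquad
|s_\eta-z_1-z_3/(s'_\eta-z_2)|<\delta .
\]
This has probability at most $4\delta$. Take $\delta=|\eta|^{-n-1}$, which is
summable over $\eta$. By the Borel--Cantelli lemma there are a choice of
coefficients and a number $\la_0$ such that
\begin{equation}\label{lower}
|\widehat w(\eta)|\ge|\eta|^{-N'}\qquad(\eta\in\Z^n,\ |\eta|\ge\la_0),
\end{equation}
where $N'=N+4n+4$.

Let $k=N'+n+1$ and $f\in\cc^k_c(Q)$. The Fourier coefficients $f_\eta$ of the
periodic extension of $f$ are $O(|\eta|^{-k})$. By (\ref{lower}) the series
\[
g(x)=\sum_{|\eta|\ge\la_0}f_\eta\,\widehat w(\eta)^{-1}e^{\ii\eta\cdot x}
\]
converges absolutely. Its sum is real, because $f$ and $w$ are. On $Q$ we have
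$f=w*g+P$ with a real trigonometric polynomial $P$. Since $w$ has compact support,
$w*g$ agrees on $Q$ with $w*(\mathbf 1_{B'}g)\in A$ for a large ball $B'$.
Multiplying by an element of $\D(Q)$ which equals $1$ on $\supp f$, we get
$f\in A$. By (\ref{pieces}) it follows that $\cc^k_c(M)\subseteq A$.
\ep

We can now prove our second main result.

\bt\label{converse}
For a stable algebra of functions $A$ on a connected manifold $M$ the following
are equivalent:
\begin{itemize}
\item[(i)] $A$ is admissible.
\item[(ii)] There is no $k\in\N_0$ with $\cc^k_c(M)\subseteq A$.
\item[(iii)] There is a scale filter $\F$ with $A\subseteq\B_\F(M)$, that is, $A$
is a faithful subalgebra of $\G_\F(M)$.
\end{itemize}
\et
\pr
(iii)$\Rightarrow$(i) is \ref{main}, and (i)$\Rightarrow$(ii) is \ref{schwartz}.

(ii)$\Rightarrow$(iii). By \ref{robust} (ii) it suffices to show that
$\bigcap_iZ(u_i,K,k,l)$ is infinite for any finitely many $u_i\in A$ and any
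$K,k,l$. After multiplication by a cut-off we may assume that the $u_i$ have
compact support. Write $u_i=\sum_bw_{ib}\circ\mu_b$ as in (\ref{pieces}), so that
$w_{ib}\in A$. Put $d=k+n+1$ and $L=4dl+2$. By (ii) and \ref{key} there are
arbitrarily large $\la$ with
\[
\sum_{i,b}\int_{|\xi|>\la}|\widehat{w_{ib}}(\xi)|^2\,d\xi<\la^{-L}.
\]
Let $v_{ib}$ be the inverse Fourier transform of
$\mathbf 1_{\{|\xi|\le\la\}}\widehat{w_{ib}}$, multiplied by a fixed test function
equal to $1$ on $Q$. The real smooth functions $v_i=\sum_bv_{ib}\circ\mu_b$
satisfy
\[
\|v_i\|_{k,K}\le C\la^{k+n},\qquad\|u_i-v_i\|_{L^1(K)}\le C\la^{-2dl-1},
\]
with $C$ independent of $\la$. Choose $j$ with $\la^d\le\eps_j^{-1}<\la^{2d}$. For
large $\la$ these bounds imply (\ref{approx}) for every $i$. Since $j\to\infty$
with $\la$, the intersection is infinite.
\ep

\bc\label{maximal}
Every admissible stable algebra is contained in a maximal one. The map
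$\F\mapsto\B_\F(M)$ is a bijection from the maximal scale filters onto the maximal
admissible stable algebras, so there are exactly $2^{\mathfrak c}$ of these. For
each $r\in\N_0$ the same holds among subalgebras of $\cc^r(M)$, with
$\B_\F(M)\cap\cc^r(M)$ in place of $\B_\F(M)$.
\et
\pr
By \ref{converse} and \ref{many} (iii), an admissible stable algebra lies in
$\B_\F(M)$ for some maximal $\F$, and $\B_\F(M)$ is itself admissible and stable.
By \ref{many} (ii), the inclusion $\B_\F(M)\cap\cc^r(M)\subseteq\B_{\F'}(M)$
implies $\F\subseteq\F'$. So the algebras belonging to different maximal filters
are incomparable, and all assertions follow.
\ep

\bc\label{generic}
The continuous functions which lie in some $\B_\F(M)$ form a residual subset of
$\cc(M)$. Every continuous function is the sum of two of them.
\et
\pr
Fix $K,k,l$ and $j_0$. The set of $u\in\cc(M)$ for which $Z(u,K,k,l)$ contains
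some $j\ge j_0$ is a neighborhood of every smooth function. It therefore has dense
interior. Intersecting over $k,l,j_0$ and a compact exhaustion of $M$, we obtain a
residual set $\mathcal R$ of functions $u$ for which every $Z(u,K,k,l)$ is
infinite. Now apply \ref{robust} (ii) to $S=\{u\}$. For any $f\in\cc(M)$, Baire's
theorem gives $\mathcal R\cap(f-\mathcal R)\ne\emptyset$.
\ep

It remains to discuss the hypothesis of stability. Under a natural completeness
assumption it follows from invariance alone.

\bp\label{frechet}
Let $A$ be a separable Fr\'echet space, continuously included in $\Lloc(M)$, which
as a set is invariant under compactly supported diffeomorphisms. Then $A$ is
stable. In particular, \ref{converse} applies to every algebra of functions of
this kind.
\et
\pr
By the closed graph theorem each diffeomorphism in question acts continuously on
$A$. Fix $u\in A$. The map $\mu\mapsto u\circ\mu$ from the Polish group
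$\Diff_K(M)$ into $\Lloc(M)$ is continuous. An injective continuous map between
Polish spaces is a Borel isomorphism onto its image (\cite{Kec}, 15.2), so
$\mu\mapsto u\circ\mu$ is Borel as a map into $A$. Its restriction to some
residual set $D$ is therefore continuous (\cite{Kec}, 8.38).

Given $\mu_i\to\mu$, choose $\gamma\in\mu^{-1}D\cap\bigcap_i\mu_i^{-1}D$. Then
$u\circ\mu_i\circ\gamma\to u\circ\mu\circ\gamma$ in $A$, and composition with
$\gamma^{-1}$ gives $u\circ\mu_i\to u\circ\mu$ in $A$. Thus the integrand in
\ref{stable} is a continuous $A$-valued function, and its integral exists in $A$.
\ep

\bex\label{example}
In general, stability cannot be weakened to invariance in \ref{converse}. Let $A$
consist of the continuous functions which are smooth on some dense open set,
depending on the function. This is a diffeomorphism invariant algebra. By
\ref{many} (ii) with $F=\emptyset$ it contains no $\cc^k_c(M)$. But it contains
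both functions of \ref{schwartz}, so it is not admissible.
\et

\section{Association}

Finally we check that the coupled calculus of \cite{GKSV} passes to the
quotients.

\bd
An element $[R]\in\G_\F(M)$ is {\em associated to} $0$, written $[R]\approx0$, if
for each $\om\in\Omega^n_c(M)$ there is $m$ such that
\[
\lim_{j\to\F}\ \sup_{\eps\in I_j}\Big|\int_MR(\Phi(\eps,p),p)\,\om(p)\Big|=0
\qquad\text{for all }\Phi\in\At_m(M).
\]
We write $[R]\approx[S]$ if $[R-S]\approx0$.
\et

Elements of $\NN_\F(M)$ satisfy this condition, so the definition does not depend
on the representative. For $\F=\F_0$ it is Definition 6.1 of \cite{GKSV}.

\bp
\begin{itemize}
\item[(i)] Each element of $\G_\F(M)$ is associated to at most one distribution.
\item[(ii)] $\iota(f)\iota(u)\approx\iota(fu)$ for $f\in\cc^\infty(M)$ and
$u\in\D'(M)$, and $\iota(f)\iota(g)\approx\iota(fg)$ for $f,g\in\cc(M)$.
\item[(iii)] The first relation in (ii) is an equality whenever $u$ is a finite
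sum of terms $f_0L_{X_1}\dots L_{X_k}v$ with $f_0\in\cc^\infty(M)$ and
$v\in\B_\F(M)$.
\end{itemize}
\et
\pr
(i) Let $\iota(u)\approx0$ and let $\om$ be supported in a chart. The kernels of
(G3) give $\langle u,\om\rangle=\lim_{\eps\to0}\int(u*\vphi_\eps)\,\om=0$. Hence
$u=0$.

(ii) These relations hold in $\G(M)$ by \cite{GKSV}, Prop.\ 6.2. Since
$\F_0\subseteq\F$, the projection onto $\G_\F(M)$ preserves association.

(iii) For $A=\B_\F(M)$, such $u$ belong to the space $\mathcal M$ defined in the
proof of \ref{schwartz}.
\ep

\end{document}
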